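\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\paragraph#1{\medskip\noindent\textbf{#1}}
\def\eps{\varepsilon}
\def\dc{\delta^{c}(P,f)}
\def\K{\mathcal{K}}
\def\In{\mathrm{in}}
\def\Out{\mathrm{out}}
\def\Fwd{\mathrm{Fwd}}
\def\Bwd{\mathrm{Bwd}}
\def\val{\mathrm{val}}
\def\lft{\mathsf{left}}
\def\rgt{\mathsf{right}}

\title{The Continuous Fr\'echet Distance with Vertex Shortcuts:\\
Almost Tight Bounds via Parallel Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Fr\'echet distance with shortcuts} of Driemel and Har-Peled compares a
noisy polygonal curve $P$, with $m$ vertices, to a curve $f$, with $n$ edges,
after the best possible set of interior vertices of $P$ has been skipped. The
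known exact algorithms take cubic time, even for the decision problem. Ben Avraham,
Filtser, Kaplan, Katz and Sharir solved the discrete and semicontinuous versions in
subquadratic time, and asked whether the continuous version admits a similar
improvement.

We determine the exponent of the continuous problem in the plane, under standard
hypotheses. We decide whether the distance is at most $\delta$ in
$O(mn\log^2 n\log(m+n))$ deterministic time, and we compute it exactly in
$(mn)^{1+o(1)}$ expected time. The curves are arbitrary. We also show that an
$O((m+n)^{2-\eps})$-time algorithm, for any $\eps>0$, would refute the Orthogonal
Vectors hypothesis and would beat exhaustive search, by an exponential factor, for
the satisfiability of arbitrary Boolean formulas of subexponential size.

The algorithms rest on the following fact. A segment $ab$ meets a sequence of convex
sets in order if and only if some ray leaving $a$ and some \emph{parallel} ray
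entering $b$ both do so. This separates the two ends of a shortcut, and reduces the
search among all shortcuts to intersecting arcs on a circle. It also gives faster
algorithms for matching a curve to a point set and for optimal curve simplification.
\end{abstract}

\section{Introduction}

A person walks along one curve and a dog walks along another. They choose their
speeds freely, but neither may go backwards. The shortest leash with which both can
get from start to finish is the \emph{Fr\'echet distance} between the curves. Since
only the worst moment of the walk counts, one faulty measurement on the dog's curve
can make two otherwise identical curves look far apart.

Driemel and Har-Peled~\cite{DH13} proposed to let the dog take \emph{shortcuts}. From
a vertex of its curve $P=(p_0,\ldots,p_{m-1})$, the dog may walk straight to any
later vertex. It stays on the leash while doing so, and the person, who has to trace
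all of a polygonal curve $f$ with $n$ edges, may keep walking. We denote the shortest
sufficient leash by $\dc$ and call it the \emph{continuous Fr\'echet distance with
shortcuts}. It is also known as the directed vertex-restricted shortcut Fr\'echet
distance.

Ben Avraham, Filtser, Kaplan, Katz and Sharir~\cite{BFKKS15} studied the versions in
which one or both walkers jump between points. They found that shortcuts make these
problems easier: all of them can be solved in strongly subquadratic time. The first
open question in their paper is whether the same happens for $\dc$. The known bounds
point the other way. There are $\Theta(m^2)$ possible shortcuts, each of which can be
taken at any of the $n$ edges of $f$, and the best known decision procedure takes
$O(m^2n)$ time~\cite{FNPR24}.

\paragraph{Our results.}
We show that, in the plane, the continuous problem with shortcuts has the same
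exponent as the problem without them.

Our main result is a deterministic procedure that decides whether $\dc\le\delta$ in
$O(mn\log^2 n\log(m+n))$ time (Theorem~\ref{thm:decision}). From it we obtain an
algorithm that computes $\dc$ exactly in
\[
mn\cdot 2^{O\left(\sqrt{\log(m+n)\log\log(m+n)}\right)}=(mn)^{1+o(1)}
\]
expected time (Theorem~\ref{thm:opt}). For polynomially bounded integer coordinates
the time is $O(mn\log^4(m+n))$, deterministically. We assume neither general position
nor any realistic input model.

A shortcut can be matched to a piece of $f$ only if it meets, in order, the disks of
radius $\delta$ around the vertices of that piece. This condition involves both ends
of the shortcut, and our main geometric step (Lemma~\ref{lem:parallel}) separates
them. Each end determines by itself an arc of admissible directions, and the condition
holds exactly when the two arcs intersect. All shortcuts over one piece of $f$ can
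thus be tested together in nearly linear time. There are still quadratically many
pieces, and we use divide and conquer on $f$ so that each point of $P$ is tested
against only $O(n\log^2n)$ of them.

We then show that the exponent cannot be lowered (Theorem~\ref{thm:lower}). An
$O((m+n)^{2-\eps})$-time decision procedure would solve Orthogonal Vectors for $N$
vectors of dimension $d$ in $O(N^{2-\eps}d^4)$ time. It would also decide the
satisfiability of any formula with $v$ variables and $s$ leaves in
$O(2^{(1-\eps/2)v}s^4)$ time. Unless both are possible, the question
of~\cite{BFKKS15} has a negative answer, and the continuous problem is polynomially
harder than the discrete and semicontinuous ones.

Two other problems become faster as well (Theorem~\ref{thm:apps}). We can decide in
$O(mn\log^3(m+n))$ time whether some polygonal curve with vertices in a given set of
$m$ points is within Fr\'echet distance $\delta$ of $f$; the earlier bound is
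$O(m^2n)$~\cite{MSSZ11}. We can also find the optimal size $k$ of a global Fr\'echet
simplification of $f$ in $O(kn^2\log^3n)$ time, which beats the $O(n^3)$ bound
of~\cite{BC19,KKLMW19} when $k=o(n/\log^3n)$.

\paragraph{Background.}
Alt and Godau~\cite{AG95} compute the ordinary Fr\'echet distance in $O(mn\log(mn))$
time. Later exact algorithms for general curves save polylogarithmic factors; see Chan
and Hair~\cite{CH26}. Bringmann~\cite{Bri14} gave a quadratic lower bound under the
Strong Exponential Time Hypothesis (SETH), and Abboud and Bringmann~\cite{AB18},
following Abboud et al.~\cite{AHVW16}, based such bounds on the satisfiability of
general formulas. Refutations of SETH were announced in October 2026
(see~\cite{KPSXZ26}), so we do not rely on it. They concern CNF formulas of bounded
width. As far as we know, the two running times in our lower bound remain out of
reach.

Driemel and Har-Peled~\cite{DH13} gave a near-linear $(3+\eps)$-approximation of $\dc$
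for $c$-packed curves. Buchin, Driemel and Speckmann~\cite{BDS14} gave an exact planar
decision procedure that takes $O(n^3\log n)$ time when $m=n$. Fox, Nayyeri, Perry and
Raichel~\cite{FNPR24} obtained the bound $O(m^2n)$, in any fixed dimension. If
shortcuts may also start and end inside edges, the problem is NP-hard~\cite{BDS14};
Conradi and Driemel~\cite{CD22} study that variant with a bounded number of shortcuts.
The bound of~\cite{BFKKS15} for the one-sided discrete problem was later improved by
Chan and Huang~\cite{CH25}.

We use several known ideas. The connection between the Fr\'echet distance and ordered
stabbing of disks is due to Guibas et al.~\cite{GHMS93}. The observation that only the
last reachable start of a shortcut matters is used in~\cite{BDS14}. Maintaining the
admissible directions from one point is the wedge method of Melkman and
O'Rourke~\cite{MO88}, which was adapted to the Fr\'echet distance
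in~\cite{GHMS93,SSZ23}; we include a short proof of the version that we need. We are
not aware of an earlier use of Lemma~\ref{lem:parallel}.

\section{Preliminaries}

Let $P=(p_0,\ldots,p_{m-1})$ be a sequence of points in the plane. Let $f$ be a planar
polygonal curve with vertices $q_0,\ldots,q_n$ and edges $e_j=q_jq_{j+1}$, for
$0\le j<n$. We assume that $m,n\ge2$. A \emph{shortcut curve} of $P$ is a polygonal
curve with vertices $p_{i_0},\ldots,p_{i_r}$, where $0=i_0<\cdots<i_r=m-1$. Then $\dc$
is the smallest Fr\'echet distance between $f$ and a shortcut curve of $P$. A
\emph{traversal} of two curves is a pair of continuous, nondecreasing and surjective
parametrizations of them by a time in $[0,1]$. For polygonal curves, some traversal
attains the Fr\'echet distance~\cite{AG95}. We work in the real RAM model, where
algebraic computations of constant size take constant time.

Let $D(x)$ be the closed disk of radius $\delta$ around $x$. A directed segment $ab$,
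possibly with $a=b$, \emph{stabs} a sequence of sets $\K=(K_1,\ldots,K_w)$ if there are
$0\le\lambda_1\le\cdots\le\lambda_w\le1$ with $a+\lambda_k(b-a)\in K_k$ for all $k$.
It then stabs every subsequence of $\K$ too. For $j<j'$, put
\[
\K[j,j']=\bigl(D(q_{j+1}),\ldots,D(q_{j'})\bigr).
\]
These are the disks around the vertices that the person passes between $e_j$ and
$e_{j'}$.

The directed graph $G_\delta$ has two nodes $\In(i,j)$ and $\Out(i,j)$ for each
$0\le i<m$ and $0\le j<n$. We call $j$ the \emph{column} of these nodes. Its edges are
of two kinds:
\begin{align*}
\text{\emph{short moves}}\quad&\In(i,j)\to\Out(i',j),
  &&\text{if $i\le i'$ and $e_j$ stabs $(D(p_i),D(p_{i'}))$;}\\
\text{\emph{long moves}}\quad&\Out(i,j)\to\In(i',j'),
  &&\text{if $i\le i'$, $j<j'$, and $p_ip_{i'}$ stabs $\K[j,j']$.}
\end{align*}
A move is \emph{idle} if $i=i'$. A path is \emph{complete} if it leads from $\In(0,0)$
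to $\Out(m-1,n-1)$. Put $\delta_0=\max\{\|p_0-q_0\|,\|p_{m-1}-q_n\|\}$. Clearly
$\dc\ge\delta_0$.

\begin{lemma}\label{lem:graph}
Let $\delta\ge\delta_0$. There is a shortcut curve with at most $k$ edges within
Fr\'echet distance $\delta$ of $f$ if and only if $G_\delta$ has a complete path with
at most $k$ moves that are not idle. In particular, $\dc\le\delta$ if and only if
$G_\delta$ has a complete path.
\end{lemma}

\begin{proof}
Given a complete path, take the shortcut curve formed by the distinct indices $i$ on
it. It has one edge for each move that is not idle. We list placements of the dog and
the person, starting with $(p_0,q_0)$ and ending with $(p_{m-1},q_n)$. A short move
$\In(i,j)\to\Out(i',j)$ contributes $(p_i,x)$ and $(p_{i'},x')$, where $x,x'$ are its
stabbing points on $e_j$. A long move $\Out(i,j)\to\In(i',j')$ contributes
$(y_{j+1},q_{j+1}),\ldots,(y_{j'},q_{j'})$, where the $y_l$ are its stabbing points on
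$p_ip_{i'}$. The leash has length at most $\delta$ in each placement. From one
placement to the next, each walker stands still or advances along one edge. If both
move at constant speed, the length of the leash is a convex function of time, so it
stays at most $\delta$.

Conversely, take a traversal of $f$ and a shortcut curve with a leash of length
$\delta$. Choose times $0=\tau_0<\cdots<\tau_n=1$ at which the person reaches
$q_0,\ldots,q_n$. Choose times for the vertices of the dog's curve in the same way.
Assign a vertex with time $t$ to the largest $j\le n-1$ with $\tau_j\le t$; at time
$t$ the person is on $e_j$. This assignment is monotone, and it sends $p_0$ to $0$ and
$p_{m-1}$ to $n-1$. If $p_i$ and $p_{i'}$ are the first and the last vertex assigned
to $j$, the positions of the person at their times show that $\In(i,j)\to\Out(i',j)$
is a move. If consecutive vertices $p_i,p_{i'}$ are assigned to $j<j'$, the positions
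of the dog at times $\tau_{j+1},\ldots,\tau_{j'}$ show that $\Out(i,j)\to\In(i',j')$
is a move. These moves form a complete path, all of whose indices $i$ belong to the
given shortcut curve.
\end{proof}

\section{Ordered stabbing via parallel rays}\label{sec:rays}

Let $\K=(K_1,\ldots,K_w)$ be a sequence of compact convex sets. For points $a$ and
$b$, define the following sets of unit vectors $u$:
\begin{align*}
\Fwd(a,\K)&=\{u \mid \text{there are $0\le s_1\le\cdots\le s_w$ with
  $a+s_ku\in K_k$ for all $k$}\},\\
\Bwd(b,\K)&=\{u \mid \text{there are $t_1\ge\cdots\ge t_w\ge0$ with
  $b-t_ku\in K_k$ for all $k$}\}.
\end{align*}
They consist of the directions of the stabbing rays that leave $a$, and of those that
enter $b$. Note that $\Bwd(b,\K)=-\Fwd(b,(K_w,\ldots,K_1))$.

\begin{lemma}\label{lem:parallel}
The segment $ab$ stabs $\K$ if and only if $\Fwd(a,\K)\cap\Bwd(b,\K)\ne\emptyset$.
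\end{lemma}

\begin{proof}
Suppose that $ab$ stabs $\K$. If $a\ne b$, the direction of $ab$ lies in both sets. If
$a=b$, this point lies in every $K_k$, and every direction lies in both sets.

Now let $u$ lie in both sets, with witnesses $s_k$ and $t_k$. Suppose first that
$s_k=t_k=0$ for some $k$. Then $a\in K_l$ for $l\le k$ and $b\in K_l$ for $l\ge k$, so
$ab$ stabs $\K$. Otherwise put $\lambda_k=s_k/(s_k+t_k)\in[0,1]$. Since
$(1-\lambda_k)s_k=\lambda_kt_k$, we have
\[
a+\lambda_k(b-a)=(1-\lambda_k)(a+s_ku)+\lambda_k(b-t_ku),
\]
and this point lies in $K_k$ by convexity. Finally, $\lambda_k\le\lambda_{k+1}$ is
equivalent to $s_kt_{k+1}\le s_{k+1}t_k$, which holds because $s_k\le s_{k+1}$ and
$t_{k+1}\le t_k$.
\end{proof}

The common direction in Lemma~\ref{lem:parallel} need not be that of $ab$. Once the
two sets are known, the points $a$ and $b$ are no longer needed. We next show that the
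sets are simple and easy to compute.

\begin{lemma}\label{lem:convex}
If $a\notin K_1$, then $\Fwd(a,\K)$ is either empty or a closed arc, possibly a single
point, of length less than $\pi$.
\end{lemma}

\begin{proof}
The set is closed by compactness. It lies in an open halfcircle, because a line
strictly separates $a$ from $K_1$. Allow vectors $u$ of any length in the definition.
It suffices to show that the resulting cone is closed under addition. Let $u$ and $u'$
have witnesses $s_k$ and $s'_k$. These are positive, since $a\notin K_1$. Define $r_k$
by $1/r_k=1/s_k+1/s'_k$. The $r_k$ are nondecreasing, and
\[
a+r_k(u+u')=\frac{r_k}{s_k}\,(a+s_ku)+\frac{r_k}{s'_k}\,(a+s'_ku')\in K_k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:prefix}
Given a point $a$ and disks $K_1,\ldots,K_w$, we can compute all the sets
$C_l=\Fwd(a,(K_1,\ldots,K_l))$, for $1\le l\le w$, in $O(w\log(2w))$ time and $O(w)$
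space. Each of them is empty, a closed arc, or the whole circle.
\end{lemma}

\begin{proof}
As long as $K_1,\ldots,K_l$ all contain $a$, the set $C_l$ is the whole circle. These
disks do not affect the later sets, since we can take $s_k=0$ for them. We may
therefore assume that $a\notin K_1$. By Lemma~\ref{lem:convex},
$C_1\supseteq C_2\supseteq\cdots$ are arcs shorter than $\pi$. We compute them in
order, and stop if one is empty.

If the ray from $a$ in direction $u$ meets $K_k$, write
$\{s\ge0\mid a+su\in K_k\}=[s^-_k(u),s^+_k(u)]$. A nondecreasing sequence can be
chosen from these intervals if and only if $s^-_k(u)\le s^+_{k'}(u)$ whenever
$k\le k'$. Hence $u\in C_l$ if and only if $u\in C_{l-1}$, the ray meets $K_l$, and
$s^-_k(u)\le s^+_l(u)$ for all $k<l$. In the last condition we may ignore the disks
$K_k$ that contain $a$, for which $s^-_k=0$.

We keep the other disks seen so far in $O(\log(2w))$ groups, whose sizes are distinct
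powers of two~\cite{BS80}. For each group we store the upper envelope of its functions
$s^-_k$ over the current arc, as a doubly linked list of pieces. These functions are
defined and continuous on the whole current arc. Two of them are identical or agree in
at most two directions, because distinct circles have at most two common points. The
envelope of $g$ functions thus has at most $2g-1$ pieces~\cite{SA95}, and two
envelopes can be merged in linear time.

To process $K_l$, for $l\ge2$, we compute for each group $\Gamma$ the set
\[
J_\Gamma=C_{l-1}\cap\bigcap_{K_k\in\Gamma}\Fwd(a,(K_k,K_l)).
\]
It consists of the directions in $C_{l-1}$ for which the ray meets $K_l$ and the
envelope of $\Gamma$ is at most $s^+_l$. Its part within one piece of the envelope can
therefore be found in constant time. By Lemma~\ref{lem:convex}, $J_\Gamma$ is empty or
an arc. We find it by scanning the list from both ends, deleting pieces until we reach
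one that meets $J_\Gamma$. Then $C_l=\bigcap_\Gamma J_\Gamma$, and we trim all lists to
$C_l$, again from their ends. Finally, if $a\notin K_l$, we add $K_l$ as a new group
and merge groups of equal size.

A disk takes part in $O(\log(2w))$ merges. The merges thus take $O(w\log(2w))$ time in
total, and this also bounds the number of pieces ever created. Apart from merges and
deletions, processing a disk takes constant time per group.
\end{proof}

By reversing the sequence, we get the sets $\Bwd(b,(K_l,\ldots,K_w))$, for all $l$,
within the same bounds.

\section{Decision procedure for the continuous distance with shortcuts}
\label{sec:decision}

The graph $G_\delta$ has $2mn$ nodes, but it may have $\Theta(m^2n^2)$ moves, so we
search it without constructing it. We first show how to carry out a batch of long
moves.

\subsection{Crossing from one range of columns to the next}

Let $L$ and $R$ be ranges of consecutive columns, where $R$ starts right after $L$
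ends, and put $w=|L|+|R|$. Let $Z$ be a set of out-nodes in the columns of $L$. The
procedure \textbf{Cross}$(L,R,Z)$ finds all in-nodes in the columns of $R$ that can be
reached from $Z$ by one move.

Call an index $i$ \emph{active} if $\Out(i,j)\in Z$ for some $j$, and let $\sigma(i)$
be the largest such $j$. For $j\le\sigma(i)$ and $j'\in R$, the sequence
$\K[\sigma(i),j']$ is a suffix of $\K[j,j']$. Hence $\In(i',j')$ has to be reported if
and only if
\begin{equation}\label{eq:cross}
\text{$p_ip_{i'}$ stabs $\K[\sigma(i),j']$ for some active $i\le i'$.}
\end{equation}
For a fixed $i'$, the columns $j'$ that satisfy~\eqref{eq:cross} form a prefix of $R$.
We find these prefixes by $m$ simultaneous binary searches, in $O(\log w)$ rounds. In
one round we are given a column $\tau(i')\in R$ for each $i'$, and we must
test~\eqref{eq:cross} for all the pairs $(i',\tau(i'))$. A round has two stages.

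\paragraph{Stage I.}
For each active $i$ we compute $\Fwd(p_i,\K[\sigma(i),j'])$ for all $j'\in R$. For
each $i'$ we compute $\Bwd(p_{i'},\K[j,\tau(i')])$ for all $j\in L$. This takes at
most $2m$ applications of Lemma~\ref{lem:prefix}.

\paragraph{Stage II.}
For $j\in L$ and $j'\in R$, form the sorted lists
\[
A_j=\{i\mid \text{$i$ is active and }\sigma(i)=j\},\qquad
B_{j'}=\{i'\mid\tau(i')=j'\}.
\]
We process each pair of nonempty lists $A_j,B_{j'}$ separately. All the tests between
these lists refer to the same sequence $\K=\K[j,j']$. By Lemma~\ref{lem:parallel}, an
index $i'\in B_{j'}$ satisfies~\eqref{eq:cross} with some $i\in A_j$ if and only if
$\Bwd(p_{i'},\K)$ meets
\[
\bigcup_{i\in A_j,\ i\le i'}\Fwd(p_i,\K).
\]
All these sets are known from Stage I. We cut the circle at a fixed direction, so that
each of them becomes at most two closed subintervals of $[0,2\pi]$. We scan the two
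lists together by increasing index, taking $A_j$ first in case of a tie. We keep the
union of the forward sets seen so far, as disjoint intervals, in a balanced search
tree. An element of $A_j$ is inserted and merged with the intervals that it meets. An
element of $B_{j'}$ queries the tree. Each operation takes $O(\log m)$ amortized time.

\begin{lemma}\label{lem:cross}
\textbf{Cross}$(L,R,Z)$ takes $O(mw\log w\log(m+w))$ time and $O(mw)$ space.
\end{lemma}

\begin{proof}
Stage I takes $O(mw\log w)$ time. The lists $A_j$ are pairwise disjoint, and so are
the lists $B_{j'}$. Hence
\[
\sum_{j\in L}\sum_{j'\in R}\bigl(|A_j|+|B_{j'}|\bigr)\le|R|\,m+|L|\,m=mw,
\]
and Stage II takes $O(mw\log m)$ time. There are $O(\log w)$ rounds, and they reuse
the same space.
\end{proof}

\subsection{The overall decision procedure}

Let $I$ be a range of consecutive columns, and let $S$ be a set of in-nodes in these
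columns. The procedure \textbf{Reach}$(I,S)$ finds all nodes in the columns of $I$
that are reachable from $S$.

Suppose first that $I=\{j\}$. The reachable in-nodes are those of $S$. For each $i$
such that $D(p_i)$ meets $e_j$, let $[\lambda^-_i,\lambda^+_i]\subseteq[0,1]$ be the
parameter interval of the intersection. Then $\Out(i',j)$ is reachable if and only if
there is an $i\le i'$ with $\In(i,j)\in S$ such that both intervals exist and
$\lambda^-_i\le\lambda^+_{i'}$. One scan that maintains the smallest such
$\lambda^-_i$ decides this for all $i'$ in $O(m)$ time.

Otherwise we split $I$ into a left half $L$ and a right half $R$, and split $S$
accordingly into $S_L$ and $S_R$. We then do the following.
\begin{enumerate}
\item Call \textbf{Reach}$(L,S_L)$, and let $Z$ be the set of out-nodes that it finds.
\item Call \textbf{Cross}$(L,R,Z)$, and let $S'$ be its output.
\item Call \textbf{Reach}$(R,S_R\cup S')$.
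\end{enumerate}

\paragraph{Correctness.}
No move decreases the column. A path from $S$ that ends in $L$ therefore starts in
$S_L$ and stays in $L$. A path that ends in $R$ either starts in $S_R$, or enters $R$
by a long move from a node of $Z$, and then stays in $R$. Correctness follows by
induction on $|I|$.

\paragraph{Running time.}
By Lemma~\ref{lem:cross}, for $|I|=w\ge2$ each of the $O(\log w)$ levels of the
recursion takes $O(mw\log w\log(m+w))$ time.

\medskip
To decide whether $\dc\le\delta$, we check that $\delta\ge\delta_0$, call
\textbf{Reach} on all columns with $S=\{\In(0,0)\}$, and apply Lemma~\ref{lem:graph}.
This proves our main theorem.

\begin{theorem}\label{thm:decision}
Let $P$ be a sequence of $m$ points and let $f$ be a polygonal curve with $n$ edges,
both in the plane. Given $\delta\ge0$, we can decide whether $\dc\le\delta$
deterministically, in $O(mn\log^2n\log(m+n))$ time and $O(mn)$ space.
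\end{theorem}

\section{Optimization via nested random search}\label{sec:opt}

A value of $\delta$ at which $G_\delta$ changes may depend on two points of $P$ and two
vertices of $f$, so there are too many candidates to list. Parametric
search~\cite{Meg83} does not apply directly either, because \textbf{Reach} handles the
columns one after another. We instead search among the $2mn$ values at which the
individual nodes become reachable. We use random pivots, and compute each pivot by
solving a smaller problem of the same kind.

The \emph{price} of a possible move is the smallest $\delta$ for which it belongs to
$G_\delta$. The price of a short move can be computed in constant time. By the
argument of Lemma~\ref{lem:graph}, the price of $\Out(i,j)\to\In(i',j')$ is the
Fr\'echet distance between the segment $p_ip_{i'}$ and the curve
$(p_i,q_{j+1},\ldots,q_{j'},p_{i'})$. It can be computed in $O((j'-j)\log n)$
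time~\cite{AG95}. Fix a number $\Delta$ larger than the diameter of the input; all
prices are smaller than $\Delta$.

For $I$ and $S$ as above, and a node $v$ in a column of $I$, let $\val(I,S,v)$ be the
smallest $\delta\ge0$ for which $v$ is reachable from $S$ in $G_\delta$, or $\infty$
if there is none. By Lemma~\ref{lem:graph},
\begin{equation}\label{eq:val}
\dc=\max\bigl\{\delta_0,\ \val(\{0,\ldots,n-1\},\{\In(0,0)\},\Out(m-1,n-1))\bigr\}.
\end{equation}

We will also run \textbf{Reach} and \textbf{Cross} \emph{just below} a given value
$\beta>0$. Every direction that they handle is defined by one point and at most two
disks. Each of their tests is thus a semialgebraic condition of constant complexity in
$\delta$ and $O(1)$ input points. Its outcome is the same for all $\delta<\beta$ that
are close enough to $\beta$, and this outcome can be found in constant time. Such a
run has the usual cost, and it uses exactly the moves whose price is strictly smaller
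than $\beta$.

\subsection{The algorithm}

We describe a recursive algorithm for $\delta^*=\val(I,S,v)$. It uses an integer
parameter $b\ge2$. If $I$ is a single column, $\delta^*$ is determined by $S$ and the
prices of at most $m$ short moves, and we compute it directly. Otherwise we run
\textbf{Reach}$(I,S)$ at $0$ and at $\Delta$, to detect the cases $\delta^*=0$ and
$\delta^*=\infty$. In the remaining case we set $\alpha=0$ and $\beta=\Delta$, and
from now on maintain that $\alpha<\delta^*\le\beta$.

The basic operation is to \emph{clear} a family of numbers that are given implicitly.
It repeats the following steps.
\begin{enumerate}
\item[(i)] Identify the members of the family that lie in the open interval
$(\alpha,\beta)$, without computing their values. Stop if there are none.
\item[(ii)] Choose one of them uniformly at random, and compute its value $z$.
\item[(iii)] Run \textbf{Reach}$(I,S)$ at $z$. If $v$ is reached, set $\beta=z$;
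otherwise set $\alpha=z$.
\end{enumerate}

Let $k$ be the smallest integer with $|I|\le b^k$. We split $I$ into at most $b$
consecutive blocks $I_1,I_2,\ldots$, each with at most $b^{k-1}$ columns, and process
them from left to right. A block $I_r$ is processed in two stages.

\paragraph{Stage I.}
We run \textbf{Reach}$(I,S)$ at $\alpha$, and let $Z$ be the set of reachable
out-nodes in $L=I_1\cup\cdots\cup I_{r-1}$. For an in-node $x$ of $I_r$, let $g(x)$ be
the smallest price of a move from $Z$ to $x$, or $\infty$ if there is none. (For $r=1$
all these values are $\infty$, and there is nothing to do.) We clear the family of the
values $g(x)$. For step (i) we run \textbf{Cross}$(L,I_r,Z)$ at $\alpha$ and just
below $\beta$. For step (ii), with $x=\In(i',j')$, we take the smallest price of the
moves $\Out(i,\sigma(i))\to x$, over the active indices $i\le i'$.

\paragraph{Stage II.}
Let $S_r$ consist of the in-nodes $x$ of $I_r$ such that $x\in S$ or $g(x)\le\alpha$.
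We clear the family of the values $\val(I_r,S_r,y)$, over all nodes $y$ of $I_r$. For
step (i) we run \textbf{Reach}$(I_r,S_r)$ at $\alpha$ and just below $\beta$. Step
(ii) is a recursive call, which maintains an interval of its own.

\medskip
After the last block we return $\beta$.

\subsection{Analysis and correctness}

\begin{lemma}\label{lem:optcorrect}
After $I_r$ has been processed, no node $y$ of $I_1\cup\cdots\cup I_r$ has
$\val(I,S,y)\in(\alpha,\beta)$. Consequently, the algorithm returns $\delta^*$.
\end{lemma}

\begin{proof}
We use induction on $|I|$ for the recursive calls, and induction on $r$. By the
hypothesis for $r-1$, the set of reachable out-nodes in $L$ equals $Z$ for every
$\delta\in[\alpha,\beta)$. This remains true as the interval shrinks. After Stage I,
for every such $\delta$, we have $g(x)\le\delta$ if and only if $g(x)\le\alpha$. Hence
a node $y$ of $I_r$ is reachable from $S$ in $G_\delta$ if and only if it is reachable
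from $S_r$. After Stage II, the latter condition does not depend on
$\delta\in[\alpha,\beta)$. Therefore $\val(I,S,y)\notin(\alpha,\beta)$.

At the end, this applies to $v$. Since $\alpha<\delta^*\le\beta$, we get
$\delta^*=\beta$.
\end{proof}

\begin{lemma}\label{lem:opttime}
Put $\Lambda=\log_2(m+n)$. There is an absolute constant $c$ such that, for
$|I|\le b^k$, the expected running time is $O(mb^{k+1}\Lambda^3(c\Lambda)^k)$.
\end{lemma}

\begin{proof}
Suppose that $M$ members of a family lie in $(\alpha,\beta)$. Sort them, breaking ties
arbitrarily. If the pivot has rank $t$, at most $\max\{t-1,M-t\}$ members remain. The
average of this quantity over $t$ is at most $3M/4$. Since $M\le2mn$, clearing a
family takes $O(\Lambda)$ iterations in expectation.

Apart from the recursive call, an iteration takes $O(m|I|\Lambda^3)$ time. Let $T_k$
be the largest expected running time over all instances with $|I|\le b^k$. Each
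recursive call uses fresh random choices, so its expected cost, given the past, is at
most $T_{k-1}$. Thus $T_0=O(m)$ and, for a constant $c\ge1$,
\[
T_k\le cb\Lambda\,\bigl(T_{k-1}+mb^k\Lambda^3\bigr).
\]
For $t_k=T_k/(mb^k)$ this reads $t_k\le c\Lambda(t_{k-1}+b\Lambda^3)$. As
$c\Lambda\ge2$, we get $t_k=O(b\Lambda^3(c\Lambda)^k)$.
\end{proof}

Take $b=\lceil n^{1/h}\rceil\le2n^{1/h}$, for an integer $h\ge1$. By~\eqref{eq:val}
and Lemma~\ref{lem:opttime} with $k=h$, we compute $\dc$ in
$O(mn^{1+1/h}\Lambda^3(2c\Lambda)^h)$ expected time. The ranges on the recursion stack
have total size $O(n)$, so the space is $O(mn)$. The choice
$h=\lceil\sqrt{\Lambda/\log_2\Lambda}\,\rceil$ gives the following.

\begin{theorem}\label{thm:opt}
Let $P$ be a sequence of $m$ points and let $f$ be a polygonal curve with $n$ edges,
both in the plane. We can compute $\dc$ exactly in
$mn\cdot2^{O(\sqrt{\log(m+n)\log\log(m+n)})}$ expected time and $O(mn)$ space.
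\end{theorem}

\paragraph{Remark.}
Suppose that the coordinates are integers of absolute value at most $U$. Being the
Fr\'echet distance between $f$ and some shortcut curve, $\dc$ is one of the critical
values of Alt and Godau~\cite{AG95}. It is the distance between two vertices, or
between a vertex and an edge, or from a vertex to the point where its bisector with
another vertex meets an edge. Its square is therefore a fraction whose numerator and
denominator are $U^{O(1)}$. Binary search on $\delta^2$ and continued fractions
recover it from $O(\log U)$ calls to the decision procedure. This takes
$O(mn\log^3(m+n)\log U)$ deterministic time.

\section{Matching to a point set, and curve simplification}

The decision procedure also applies to two problems that are not usually phrased in
terms of shortcuts.

\begin{theorem}\label{thm:apps}
Let $P$, $f$ and $\delta$ be as in Theorem~\ref{thm:decision}.

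\noindent(a) We can decide in $O(mn\log^2n\log(m+n))$ time whether some polygonal
curve with vertices in $P$, taken in any order and with repetitions allowed, is within
Fr\'echet distance $\delta$ of $f$.

\noindent(b) If $\dc\le\delta$, we can compute the smallest number $k$ of edges of a
shortcut curve within Fr\'echet distance $\delta$ of $f$ in
$O(kmn\log^2n\log(m+n))$ time.
\end{theorem}

When $P$ is the sequence of vertices of $f$, part (b) is the vertex-restricted global
Fr\'echet simplification problem of~\cite{BC19,KKLMW19}.

\begin{proof}
(a) Drop the condition $i\le i'$ from both kinds of moves. Let a path start at any
$\In(i,0)$ with $p_i\in D(q_0)$, and end at any $\Out(i,n-1)$ with $p_i\in D(q_n)$.
The proof of Lemma~\ref{lem:graph} shows that such a path exists if and only if the
required curve does. In Stage II of \textbf{Cross} we now make all insertions before
the queries. In a single column we minimize $\lambda^-_i$ over all of $S$. Nothing
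else changes.

(b) Let $V_l$ be the set of nodes that are reachable from $\In(0,0)$ with at most $l$
moves that are not idle. By Lemma~\ref{lem:graph}, $k$ is the first $l$ with
$\Out(m-1,n-1)\in V_l$. An idle long move $\Out(i,j)\to\In(i,j')$ says that $p_i$ lies
in all disks of $\K[j,j']$, so it splits into idle moves that pass through every
intermediate column. A set of nodes can thus be closed under idle moves in $O(mn)$
time, by one scan for each $i$. This gives $V_0$.

To get $V_{l+1}$, we add all nodes that are one move away from $V_l$, and close the
result under idle moves. The short moves are found by the scan used for a single
column. Every long move goes from $L$ to $R$ for exactly one split $(L,R)$ in the
recursion of \textbf{Reach}. So the long moves are found by calling \textbf{Cross} for
each split, with the out-nodes of $V_l$ in $L$. Each value of $l$ costs as much as one
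call to \textbf{Reach}.
\end{proof}

\section{A matching conditional lower bound}\label{sec:lower}

We reduce from the \emph{Formula-Pair} problem~\cite{AB18}. Its input is a formula
$F(a,b)$, with binary AND and OR gates and $s$ leaves labeled by literals, together
with assignments $a_1,\ldots,a_N$ to the variables $a$ and $b_1,\ldots,b_N$ to the
variables $b$. The question is whether $F(a_i,b_k)$ is true for some $i$ and $k$.

All the points of $P$ will lie on two vertical lines, and $f$ will force the dog to go
back and forth between them. The curve $f$ has one \emph{round} for each $b_k$, and
$P$ has one part for each $a_i$. The dog can spend round $k$ in part $i$ exactly when
$F(a_i,b_k)$ is true. As in~\cite{Bri14}, there are two additional parts, in which the
dog can spend the rounds before and after the successful one.

\subsection{Formulas as monotone routes}

We first lay out the standard series-parallel graph of $F$ in a grid. Number the
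leaves $1,\ldots,s$ from left to right. For $1\le z<s$, let $g_z$ be the lowest common
ancestor of the leaves $z$ and $z+1$, and let $[x_z,x'_z]$ be the range of the leaves
below it. Define a partition $\Pi_z$ of $\{1,\ldots,s\}$ into intervals. If $g_z$ is
an AND gate, $[x_z,x'_z]$ is one class. If it is an OR gate, $[x_z,z]$ and
$[z+1,x'_z]$ are two classes. All other classes are singletons.

A \emph{cell} is a pair $(c,h)\in\{1,\ldots,s\}^2$. Each OR gate $g_z$ makes the cells
\[
(c,z+1)\quad\text{for }x_z\le c\le z,\qquad\qquad (c,z)\quad\text{for }z<c\le x'_z
\]
\emph{free}. In each of these cells, $g_z$ is the lowest common ancestor of the two
coordinates. Given an assignment, a cell is \emph{open} if it is free, or if it is of
the form $(c,c)$ and the literal at leaf $c$ is true. A \emph{route} for a subformula
with leaf range $[x,x']$ is a sequence $h_x\le\cdots\le h_{x'}$ of elements of
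$[x,x']$ such that every cell $(c,h_c)$ is open, and $h_c,h_{c+1}$ are in the same
class of $\Pi_c$ for $x\le c<x'$.

\begin{lemma}\label{lem:route}
A subformula has a route if and only if it is true.
\end{lemma}

\begin{proof}
This is clear for a leaf. Let the subformula have root $g_z$ and children $F_1,F_2$,
with ranges $[x,z]$ and $[z+1,x']$, and consider a route for it. For $x\le c<z$ the
gate $g_c$ belongs to $F_1$, so every element outside $[x,z]$ is a singleton class of
$\Pi_c$. Hence $h_x,\ldots,h_z$ either form a route for $F_1$, or are all equal to
some $h>z$. In the second case $(z,h)$ is free, so $g_z$ is an OR gate and $h=z+1$.
Likewise, $h_{z+1},\ldots,h_{x'}$ either form a route for $F_2$, or are all equal to
$z$, and the latter requires an OR gate.

If $g_z$ is an AND gate, the routes are therefore exactly the concatenations of a
route for $F_1$ and a route for $F_2$. If $g_z$ is an OR gate, $\Pi_z$ requires $h_z$
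and $h_{z+1}$ to be both at most $z$ or both larger than $z$. The routes are then
exactly the routes for $F_1$ followed by $z,\ldots,z$, and the routes for $F_2$
preceded by $z+1,\ldots,z+1$. The lemma follows by induction.
\end{proof}

\subsection{The construction}

Put $H=4s(N+2)-4$ and $\delta=4H$. A \emph{track} is a multiple of $4$ in $[0,H]$. We
write the tracks as
\[
y(i,h)=4\bigl(s(i+1)-h\bigr),\qquad 0\le i\le N+1,\quad 1\le h\le s,
\]
and call $i$ the \emph{band} of $y(i,h)$. Higher bands have larger tracks, and within
a band the track decreases as $h$ grows. The points \emph{on track} $y$ are
\[
\lft(y)=(-3\delta,\ y)\qquad\text{and}\qquad
\rgt(y,t)=(3\delta,\ 2t-y),\quad t\in\{0,1\}.
\]

\paragraph{The sequence $P$.}
It is the concatenation of parts $P_0,\ldots,P_{N+1}$, where $P_i$ uses only tracks of
band $i$. The part $P_0$ consists of $\lft(0)$ followed by $Ns$ copies of the triple
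$\rgt(0,0),\rgt(0,1),\lft(0)$. The part $P_{N+1}$ is the same with track $H$ in place
of track $0$. For $1\le i\le N$, the part $P_i$ consists of $2s+1$ \emph{layers}
$L_0,R_1,L_1,\ldots,R_s,L_s$.
\begin{itemize}
\item $L_c$ consists of the $s$ points $\lft(y(i,h))$. For $1\le c<s$, we list the
classes of $\Pi_c$ in decreasing order, and the values $h$ within a class in
increasing order. The order in $L_0$ and $L_s$ is arbitrary.
\item $R_c$ contains $\rgt(y(i,h),0)$ and $\rgt(y(i,h),1)$ for each free cell $(c,h)$.
It also contains $\rgt(y(i,c),1)$, unless $a_i$ makes the literal at leaf $c$ false.
We list these points by increasing track.
\end{itemize}
Let $t_{k,c}=0$ if $b_k$ makes the literal at leaf $c$ false, and let $t_{k,c}=1$
otherwise. Then
\begin{equation}\label{eq:open}
\text{$\rgt(y(i,h),t_{k,c})$ is in the layer $R_c$ of $P_i$}
\iff \text{$(c,h)$ is open under $(a_i,b_k)$.}
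\end{equation}

\paragraph{The curve $f$.}
Its vertex sequence is a concatenation of the following pieces.
\begin{center}
\begin{tabular}{ll}
left visit & $(-2\delta,H),\ (-2\delta,0)$\\
right visit & $(2\delta,-H),\ (2\delta,2)$\\
junction & $(-2\delta,0),\ (-2\delta,H-4s),\ (-3\delta/2,0),\ (-2\delta,4s),\
  (-2\delta,H)$\\
rightward $t$-passage & $(\delta,t),\ (-\delta,t)$\\
leftward $t$-passage & $(-\delta,t),\ (\delta,t)$
\end{tabular}
\end{center}
Round $k$ consists, for $c=1,\ldots,s$ in turn, of a rightward $t_{k,c}$-passage, a
right visit, a leftward $t_{k,c}$-passage and, if $c<s$, a left visit. The curve $f$
starts with a junction, and continues with rounds $1,\ldots,N$, each followed by a
junction.

We call visits and junctions \emph{stops}. They alternate between the left and the
right side, with one passage between consecutive stops. The points of $f$ with
$|x|=2\delta$ form the vertical edges of the stops, and all other points of $f$ have
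$|x|<2\delta$. In a visit, on either side, the person passes the heights of the points
of that side in order of decreasing track. In a junction the person moves upwards
twice: along bands $0,\ldots,N$ on the first vertical edge, and along bands
$1,\ldots,N+1$ on the second.

\subsection{Correctness}

\begin{lemma}\label{lem:sound}
If $\dc\le\delta$, then $F(a_i,b_k)$ is true for some $i$ and $k$.
\end{lemma}

\begin{proof}
Fix a shortcut curve and a traversal with a leash of length $\delta$, and choose times
for the dog's vertices as in Lemma~\ref{lem:graph}. Whenever the dog is on one of the
lines $x=\pm3\delta$, the person is on a vertical edge of a stop on the same side, at
the same height. Consider two consecutive vertices of the dog's curve.

If they are on the same side, the dog stays on its vertical line between them. The
person then stays on a single vertical edge.

If they are on different sides, we call this step a \emph{crossing}. By symmetry,
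suppose that it goes from $\lft(y)$ to $\rgt(y',t')$, so that the dog's $x$-coordinate
never decreases. During the crossing, the person cannot be at $x=2\delta$ and later at
$x=-2\delta$, since the dog would have to be at $x\ge\delta$ and later at
$x\le-\delta$. The person thus goes from one stop to the next, through a single
rightward $t$-passage. When the person is at $(\delta,t)$ the dog has $x\ge0$, and
when the person is later at $(-\delta,t)$ the dog has $x\le0$. So the dog has $x=0$ at
the first of these moments, and must be at $(0,t)$. This is the midpoint of its
segment, which gives $(y-y')/2+t'=t$. Since $(y-y')/2$ is even, we get $y'=y$ and
$t'=t$.

It follows that the dog has at least one vertex at every stop, that all its vertices
at one stop belong to one vertical edge, and that crossings preserve the track. The
dog's band never decreases, by the order of $P$. It cannot increase during a visit, by
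the direction in which the person moves. Hence it is constant during each round. The
band is $0$ at the start and $N+1$ at the end, and no vertical edge of a junction
covers both of these bands. So some round $k$ is spent in a band $i$ with
$1\le i\le N$.

This round has $2s$ crossings, all within $P_i$, and each leads to a later layer. As
there are $2s+1$ layers, the crossings go through them one by one. In $R_c$ the track
cannot decrease, by the order of $R_c$, and cannot increase, by the motion of the
person. Let it be $y(i,h_c)$. The dog enters $R_c$ at $\rgt(y(i,h_c),t_{k,c})$, so
$(c,h_c)$ is open under $(a_i,b_k)$, by~\eqref{eq:open}. In $L_c$, for $1\le c<s$, the
dog goes from track $y(i,h_c)$ to track $y(i,h_{c+1})$. The motion of the person gives
$h_c\le h_{c+1}$. If the two were in different classes of $\Pi_c$, the second point
would precede the first in $L_c$, which is impossible. So $h_1,\ldots,h_s$ is a route,
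and $F(a_i,b_k)$ is true by Lemma~\ref{lem:route}.
\end{proof}

\begin{lemma}\label{lem:complete}
If $F(a_i,b_k)$ is true for some $i$ and $k$, then $\dc\le\delta$.
\end{lemma}

\begin{proof}
Let $h_1,\ldots,h_s$ be a route for $F$ under $(a_i,b_k)$. We choose a shortcut curve.
For the rounds before $k$, we use the first point and the first $(k-1)s$ triples of
$P_0$. From each triple we take the right point whose bit $t$ is that of the
corresponding passages, and the left point. For round $k$ and each $c$, we take the
points on track $y(i,h_c)$ from $L_{c-1}$, $R_c$ and $L_c$. In $R_c$ we take the one
with bit $t_{k,c}$, which exists by~\eqref{eq:open}. By the definition of a route, the
two points taken from a layer $L_c$ coincide or appear in the correct order. For the
rounds after $k$, we use the last $(N-k)s$ triples of $P_{N+1}$ in the same way as for
$P_0$, together with the point $\lft(H)$ that precedes them. (If $k=N$, this is just
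the last point of $P$.)

At each stop the dog now has one or two vertices. A single vertical edge of the stop
passes their heights in the correct order. For the junctions before round $k$ it is
the first vertical edge, and for the later ones it is the second. Moreover, the
segment that corresponds to a $t$-passage has its midpoint at $(0,t)$.

Call the points with $|x|=2\delta$ on these segments \emph{waiting points}. All
heights in the construction have absolute value at most $H=\delta/4$. A waiting point
thus differs by at most $\delta/2$ in each coordinate from every point of a stop on
its side, so it is within distance $\delta$ of the whole stop.

At a stop, the dog stands at the waiting point of its incoming segment until the
person reaches the height of the dog's first vertex, on the chosen vertical edge. The
person pauses while the dog walks to that vertex. They move in parallel to the second
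vertex, if there is one. The person pauses again while the dog walks to the waiting
point of its outgoing segment, and then finishes the stop. At the first stop the dog
starts at its vertex $\lft(0)$, opposite $q_0$, and at the last stop it ends at
$\lft(H)$, opposite $q_n$.

Between stops, the dog walks to $(0,t)$ while the person walks to the first vertex of
the passage. The dog stays there while the person goes to the second vertex. It then
walks to the next waiting point while the person walks to the next stop. The leash has
length at most $\delta$ at both ends of each of these linear motions, and hence
throughout.
\end{proof}

We have $m=O(Ns^2)$ and $n=O(Ns)$. All coordinates are integers of absolute value
$O(Ns)$, and the instance can be built in $O(Ns^2)$ time. Orthogonal Vectors in
dimension $d$ is the case $F=\bigwedge_{l=1}^d(\neg a[l]\vee\neg b[l])$, with $s=2d$.
Satisfiability of a formula with $v$ variables is the case in which the $a_i$ and the
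$b_k$ range over all assignments to the two halves of the variables, so that
$N=O(2^{v/2})$. Lemmas~\ref{lem:sound} and~\ref{lem:complete} thus give the following.

\begin{theorem}\label{thm:lower}
Suppose that, for some $0<\eps<1$, one can decide whether $\dc\le\delta$ in
$O((m+n)^{2-\eps})$ time, for planar inputs in which $\delta$ and all coordinates are
integers of absolute value $O(m+n)$. Then Formula-Pair can be solved in
$O(N^{2-\eps}s^4)$ time. In particular, Orthogonal Vectors can be solved in
$O(N^{2-\eps}d^4)$ time, and the satisfiability of a formula with $v$ variables and
$s$ leaves can be decided in $O(2^{(1-\eps/2)v}s^4)$ time.
\end{theorem}

\section{Discussion}

For planar curves with $n$ vertices each, the continuous Fr\'echet distance with
shortcuts can be computed in $n^{2+o(1)}$ expected time, and the exponent is optimal
under either of two standard hypotheses. The lower bound concerns the exact problem
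only. For real inputs we do not know how to replace the subpolynomial factor in
Theorem~\ref{thm:opt} by a polylogarithmic one.

Lemma~\ref{lem:parallel} holds in every dimension. In three dimensions, however, the
sets of directions are convex regions on a sphere, and Stage II of \textbf{Cross}
becomes a two-dimensional intersection problem. We do not know whether nearly
quadratic time is possible there. It would also be interesting to remove the factor
$k$ from Theorem~\ref{thm:apps}(b). The obstacle is that, when edges are counted, the
last reachable start of a shortcut need not be the cheapest one.

Finally, Ben Avraham et al.~\cite{BFKKS15} also raise the question of a significantly
faster algorithm for planar distance selection, for which the best published bound is
$O(n^{4/3})$ (see~\cite{Wan26}). Our results do not improve this bound.

\end{document}
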